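\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{iHFL}{Theorem~\ref{thm:HFL}}
\newtheorem*{iHFK}{Theorem~\ref{thm:HFK}}
\newtheorem*{iKh}{Theorem~\ref{thm:Kh}}
\newtheorem*{iAKh}{Theorem~\ref{thm:AKh}}
\newtheorem*{igap}{Theorem~\ref{thm:gap}}
\newtheorem*{imin}{Corollary~\ref{cor:min}}
\newtheorem*{iclasp}{Theorem~\ref{thm:clasp}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ab}{\mathring{b}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
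\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Closures of Braids: Sharp Rank Bounds and Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binns proved that the annular Khovanov homology of a closed $n$-braid has rank at least $2n$. We show that the rank is at least $4n-4$ unless the braid is conjugate to $(\sigma_1\cdots\sigma_{n-1})^{\pm1}$. This is sharp, and it implies that annular Khovanov homology detects the two exceptions for every $n$. We also show that Khovanov homology and knot Floer homology detect $T(2,2n)$ for every $n$, that annular Khovanov homology detects the closure of $\sigma_1\sigma_2^m$ for every $m$, and that link Floer homology detects the union of this closure and its axis exactly when $m\neq-4$.
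\end{abstract}

\maketitle

A braid $\alpha$ gives rise to several links. In the notation of Binns~\cite{Bin}, the \emph{braid-closure} $b(\alpha)$ is the usual closure, regarded as a link in the thickened annulus. The \emph{augmented braid-closure} $\ab(\alpha)\subset S^3$ is its union with the axis, oriented so as to link it positively. The \emph{clasp-closure} $c(\alpha)$ is the annular link obtained by cutting the last two strands of $b(\alpha)$ and inserting a clasp.

Binns proved rank bounds for the annular Khovanov homology of $b(\alpha)$ and $c(\alpha)$, together with detection results for finitely many closures of $3$-braids. We improve both bounds, and we prove detection results for two infinite families: the $3$-braids $\sigma_1\sigma_2^m$ and the $n$-braids $\beta_n=\sigma_1\sigma_2\cdots\sigma_{n-1}$. Our main result is Theorem~\ref{thm:gap}. We take the invariants in turn.

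We begin with \emph{link Floer homology}. It is known to detect $\ab(\sigma_1\sigma_2^m)$ for $m=1$~\cite{BM}, and for $m=-1$ and $m=3$~\cite[Theorems 1.1 and 1.3]{Bin}. The last two links are L6a2 and L9n15, and the result for L9n15 uses rational coefficients. Binns asked what happens for general $m$. There is one exception.

\begin{iHFL}
Link Floer homology detects $\ab(\sigma_1\sigma_2^m)$ for every integer $m\neq-4$. Exactly two links have the link Floer homology of $\ab(\sigma_1\sigma_2^{-4})$, namely that link and its mirror.
\end{iHFL}

The link $\ab(\beta_n)$ is the positive torus link $T(2,2n)$. Link Floer homology detects it for all $n$~\cite{BM}. For the coarser \emph{knot Floer homology}, and for \emph{Khovanov homology}, detection was known for $n\leq5$; see~\cite{BM,Mar22,BD} and the references there. We remove this restriction.

\begin{iHFK}
Knot Floer homology detects $T(2,2n)$ for every $n\geq1$.
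\end{iHFK}

\begin{iKh}
Khovanov homology detects $T(2,2n)$ for every $n\geq 1$.
\end{iKh}

Like Binns--Dey~\cite{BD}, we use Ozsv\'ath--Szab\'o's classification of thin link Floer complexes. The new step is to apply it to two orientations of the link at once.

Next we consider \emph{annular Khovanov homology}. The following was proved for $-2\leq m\leq5$, with integer coefficients, in~\cite[Theorem 3.11]{Bin}.

\begin{iAKh}
Annular Khovanov homology detects $b(\sigma_1\sigma_2^m)$ for every integer $m$.
\end{iAKh}

The proofs of Theorems~\ref{thm:HFL} and~\ref{thm:AKh} start by comparing Burau traces, as in Saurabh's work on weaving links~\cite{Sau}. For our family the trace is not enough, because of coincidences of the kind found by Birman~\cite{Bir}. We resolve these using homological gradings.

Binns's rank bounds state that $\rank\AKh(b(\beta);\C)\geq2n$ and $\rank\AKh(c(\beta);\C)\geq4n$ for every $n$-braid $\beta$ with $n\geq 2$~\cite[Theorem 3.1]{Bin}. The first is attained by $\beta_n^{\pm1}$. For all other braids it can be nearly doubled.

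\begin{igap}
Let $n\geq3$, and let $\beta$ be an $n$-braid which is not conjugate to $\beta_n^{\pm1}$. Then:
\begin{enumerate}
\item $\AKh(b(\beta);\C)$ has rank at least $3$ in annular grading $n-2$.
\item $\rank\AKh(b(\beta);\C)\geq4n-4$.
\item $\rank\AKh(b(\beta);\C)\geq4n-2$ if $b(\beta)$ is a knot.
\end{enumerate}
The first two bounds are attained for every $n$.
\end{igap}

\begin{imin}
Let $L$ be an annular link, and suppose that the largest annular grading of $\AKh(L;\C)$ is $n\geq3$. Then $\rank\AKh(L;\C)\geq2n$, with equality if and only if $L$ is $b(\beta_n^{\pm1})$. In particular, annular Khovanov homology detects $b(\beta_n)$.
\end{imin}

Detection of $b(\beta_n)$ and the case of equality for braids were known for $n\in\{3,4,5,6,8,10\}$; see \cite{BM,BD,FRW} and~\cite[Corollary 3.9]{Bin}. Binns--Hubbard~\cite{BH} bound the rank in annular grading $n-2$, over $\Z/2$, in terms of the fractional Dehn twist coefficient. Their bound is complementary to ours: it equals $2$ whenever that coefficient is less than $2$ in absolute value.

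The idea of detecting links by counting fixed points of a monodromy comes from knot Floer homology~\cite{BHS,Ni23,GS,FRW}. We relate annular Khovanov homology to Nielsen fixed point theory directly, by an algebraic argument that works over $\C$. We then apply a theorem of Boyland on homeomorphisms of the annulus~\cite{Boy}.

For clasp-closures, the bound $4n$ is never attained once $n\geq3$.

\begin{iclasp}
Let $\beta$ be an $n$-braid with $n\geq3$. If $c(\beta)$ is a knot with winding number $\pm w$, where $w\geq0$, then
\[\rank\AKh(c(\beta);\C)\geq4n+2\max\{w,1\}.\]
For every $n$ this is sharp when $w=n-2$. If $c(\beta)$ is not a knot then the rank is at least $8n-8$.
\end{iclasp}

\begin{remark}
Floer homology and Khovanov homology have $\Z/2$ coefficients, and annular Khovanov homology has complex coefficients. By the universal coefficient theorem, the detection results for the two Khovanov theories also hold over $\Z$. Links in $S^3$ are detected as oriented links, and annular links as unoriented links.
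\end{remark}

We leave two questions open.

\begin{question}
Is $\rank\AKh(c(\beta);\C)\geq6n-4$ for every $n$-braid $\beta$? Theorem~\ref{thm:clasp} proves this except for knots with $w<n-2$. In particular it holds for $3$-braids.
\end{question}

\begin{question}
Does Khovanov homology detect $\ab(\sigma_1\sigma_2^m)$ for every $m$?
\end{question}

\subsection*{Outline}
Section~\ref{sec:HFL} treats link Floer homology and Section~\ref{sec:Kh} treats Khovanov homology. Section~\ref{sec:AKh} contains the rank bounds and the annular detection results. The rank bounds do not depend on the first two sections.

\section{Link Floer Homology}\label{sec:HFL}

We prove Theorem~\ref{thm:HFL} in Section~\ref{sub:3braids} and Theorem~\ref{thm:HFK} in Section~\ref{sub:thin}.

\subsection{A review}
Let $L$ be an oriented link with components $K_1,\dots,K_{|L|}$, and let $\ell_i$ be the linking number of $K_i$ with $L\setminus K_i$. The group $\HFL(L)$ has a Maslov grading $M\in\Z$ and Alexander gradings $A_i\in\Z+\ell_i/2$~\cite{OSa}. Knot Floer homology $\HFK(L)$ is the same group with the two gradings $A=\sum A_i$ and $M+(|L|-1)/2$. We set
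\[\delta=A-M-(|L|-1)/2,\]
and call either group \emph{thin} if it is supported in a single $\delta$-grading. We need the following facts.

\begin{itemize}
\item[(F1)] The rank of $\HFL(L)$ in an Alexander multi-grading is unchanged when all the $A_i$ are negated. Mirroring preserves these ranks and negates $\delta$. Reversing $K_i$ negates $A_i$ and replaces $\delta$ by $\delta-\ell_i$~\cite[Section 8]{OSa}.
\item[(F2)] $\HFL(L)$ carries a differential which is filtered by every $A_i$. If we retain only the filtration $A_i$, this complex is filtered homotopy equivalent to $\widehat{\operatorname{CFK}}(K_i)\otimes V^{\otimes(|L|-1)}$, with filtration raised by $\ell_i/2$. Here $V$ has rank one in each of the Maslov gradings $0$ and $-1$~\cite[Proposition 7.1]{OSa}.
\item[(F3)] $\HFL(L)$ determines the Conway potential function $\nabla_L$~\cite{BC}. The group $\HFK(L)$ determines the Conway polynomial, and hence the linking number when $|L|=2$. Its largest Alexander grading is $(|L|-\chi)/2$, where $\chi$ is the maximal Euler characteristic of a Seifert surface~\cite{Ni06}.
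\item[(F4)] Let $K_i$ be an unknot which has non-zero linking number with every other component. Then $L\setminus K_i$ is a closed braid with axis $K_i$ if and only if $\HFL(L)$ has rank $2^{|L|-1}$ in its largest $A_i$ grading~\cite[Proposition 1]{Mar22}. For an $n$-braid this grading is $n/2$~\cite{OSb}.
\item[(F5)] Let $L_v$ and $L_h$ be the oriented and unoriented resolutions of a positive crossing in a diagram of $L$. Orient $L_h$, and suppose that it has $\epsilon$ more negative crossings than $L$. Then every $\delta$-grading in the support of $\HFK(L)$ is either $\frac12$ plus one in the support of $\HFK(L_v)$, or $\frac\epsilon2$ plus one in the support of $\HFK(L_h)$. This follows from the $\delta$-graded unoriented skein triangle~\cite{MO}.
\end{itemize}

\subsection{Closures of $3$-braids}\label{sub:3braids}

\begin{theorem}\label{thm:HFL}
Link Floer homology detects $\ab(\sigma_1\sigma_2^m)$ for every integer $m\neq-4$. Exactly two links have the link Floer homology of $\ab(\sigma_1\sigma_2^{-4})$, namely that link and its mirror.
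\end{theorem}

Up to mirroring, the braids in question are
\begin{equation}\label{eq:alpha}
\alpha=\sigma_1^\eta\sigma_2^k,\qquad\text{where }\eta=1,\ k\geq0\quad\text{or}\quad\eta=-1,\ k\geq1.
\end{equation}
Write $e(\cdot)$ for the exponent sum and put $\Delta=\sigma_1\sigma_2\sigma_1$. In the variable $s=-t$ the reduced Burau representation is given by
\[
\rho(\sigma_1)=\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
\rho(\sigma_2^{-1})=\begin{pmatrix}1&0\\1&s^{-1}\end{pmatrix},\qquad
\rho(\Delta^2)=-s^3I.
\]
Set $\gamma_{d,r}=\Delta^{2d}\sigma_1\sigma_2^{-r}$.

\begin{lemma}\label{lem:burau}
Let $\alpha$ be as in~\eqref{eq:alpha}. Suppose that $\gamma$ is a $3$-braid with $e(\gamma)=e(\alpha)$ and $\tr\rho(\gamma)=\tr\rho(\alpha)$ which is not conjugate to $\alpha$. Then $\gamma$ is conjugate to $\gamma_{d,r}$, where either
\begin{itemize}
\item[(a)] $\eta=1$, $d\geq3$ is odd, $k=3d+2$ and $r=3d-2$; or
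\item[(b)] $\eta=-1$, $d\geq2$ is even and $k=r=3d+1$.
\end{itemize}
In particular $k$ is odd.
\end{lemma}

\begin{proof}
By Murasugi's classification~\cite{Mur}, every $3$-braid is conjugate to one of the following.
\begin{enumerate}
\item $\Delta^{2d}\sigma_1\sigma_2$, $\Delta^{2d+1}$ or $\Delta^{2d}(\sigma_1\sigma_2)^2$. The trace at $s=1$ lies in $\{0,\pm1\}$.
\item $\Delta^{2d}\sigma_1^p$. The trace is $(-1)^ds^{3d}(1+s^p)$.
\item $\Delta^{2d}w$, where the word $w$ consists of $p\geq1$ letters $\sigma_1$ and $r\geq1$ letters $\sigma_2^{-1}$.
\end{enumerate}
In the third case $\tr\rho(w)$ has non-negative coefficients, lowest degree $-r$ and highest degree $p$. Its value at $s=1$ is at least $2+pr$, as one sees by writing each matrix as the identity plus an off-diagonal entry and expanding. Hence the trace determines the type. Also
\[\tr\rho(\sigma_1^p\sigma_2^{-r})=s^p+s^{-r}+(1+\dots+s^{p-1})(1+\dots+s^{1-r}).\]

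If $\eta=1$ and $1\leq k\leq3$ then $\alpha$ has the first type, and braids of that type are determined by their exponent sums. If $\eta=1$ and $k\in\{0,4\}$ then $\alpha$ is conjugate to $\sigma_1$ or $\Delta^2\sigma_1^{-1}$. Exactly one exponent in its trace is a multiple of three, so the trace determines $d$ and $p$. Thus no $\gamma$ exists in these cases.

Otherwise $\alpha$ has the third type. If $\eta=1$ it is conjugate to $\Delta^2\sigma_1^{k-4}\sigma_2^{-1}$, with trace $-(s^2+\dots+s^{k-1})$. If $\eta=-1$ it is conjugate to $\sigma_1^k\sigma_2^{-1}$, with trace $s^{-1}+\dots+s^k$. So for $\gamma=\Delta^{2d}w$ all coefficients of $\tr\rho(w)$ equal one. This gives $p+r+1\geq2+pr$, and hence $p=1$ or $r=1$. Now compare the sign $(-1)^d$ and the extreme degrees $3d-r$ and $3d+p$ with those for $\alpha$. If $r=1$ then $\gamma$ is conjugate to $\alpha$. If $p=1<r$ we obtain (a) or (b).
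\end{proof}

\begin{lemma}\label{lem:delta}
For $k\geq0$, $\HFL(\ab(\sigma_1\sigma_2^k))$ is supported in $\delta$-gradings $\frac{k+2}2$ and $\frac{k+4}2$, and $\HFL(\ab(\sigma_1^{-1}\sigma_2^k))$ is supported in $\delta$-grading $\frac{k+2}2$. For $m\leq0$, $\HFL(\ab(\sigma_1\sigma_2^m))$ is supported in $\delta$-grading $\frac{m+4}2$.
\end{lemma}

\begin{proof}
The link $\ab(\sigma_1)$ is a connected sum of $T(2,4)$ and $T(2,2)$, so it is thin with $\delta=\frac32+\frac12$. Mirroring a $3$-braid mirrors its augmented closure and reverses the axis. By (F1) this replaces $\delta$ by $3-\delta$. This proves the case $k=0$, and it reduces the last assertion to the second.

For $k\geq1$, apply (F5) to the last crossing of $\sigma_1^{\pm1}\sigma_2^k$. The oriented resolution is $\ab(\sigma_1^{\pm1}\sigma_2^{k-1})$. The other resolution can be oriented as a positive Hopf link, for which $\delta=\frac12$. With this orientation the remaining $k-1$ crossings $\sigma_2$ become negative, as do two crossings with the axis. No other sign changes. So $\epsilon=k+1$, and the lemma follows by induction.
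\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HFL}]
Write $L_m=\ab(\sigma_1\sigma_2^m)$ and suppose that $\HFL(L)\cong\HFL(L_m)$. Let $U$ be the component of $L$ corresponding to the axis, and let $\lambda_i$ be its linking numbers with the other components. The Torres formula gives
\[(t-t^{-1})\nabla_L(1,\dots,1,t)=\Delta_U(t^2)\prod_i(t^{\lambda_i}-t^{-\lambda_i}),\]
where $\Delta_U$ is the normalized Alexander polynomial. Expanding at $t=1$ and using (F3), we find that $\lambda_1=3$ if $m$ is odd, and $\lambda_1\lambda_2=2$ if $m$ is even. So the $\lambda_i$ have a common sign and add up to $\pm3$. The largest Alexander grading for $U$ is $\frac32$, so $U$ has genus zero by (F2) and (F3). By (F4) it is a braid axis.

Thus there is a $3$-braid $\gamma$ such that either $L=\ab(\gamma)$, or $m$ is even and $L$ is the mirror of $\ab(\gamma)$. Give the axis the variable $y$ and the other components the variable $t$. By~\cite{Mor}, the Alexander polynomial of $\ab(\gamma)$ is then, up to units,
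\[\det(I-y\rho(\gamma))=1-y\tr\rho(\gamma)+y^2s^{e(\gamma)}.\]
Hence $\gamma$ has the same trace and exponent sum as $\sigma_1\sigma_2^m$.

Suppose that the two braids are not conjugate. By Lemma~\ref{lem:burau}, $m$ is odd. After mirroring both braids if necessary, we have $\HFL(\ab(\gamma_{d,r}))\cong\HFL(\ab(\alpha))$ as in case (a) or (b). Let $K\subset S^3$ be the closure of $\gamma_{d,r}$. Tru\"ol's formula~\cite[Theorem 1.1]{Tru} for the invariant $\upsilon(K)=\Upsilon_K(1)$ gives
\[\upsilon(K)=\frac{r-1}2-2d=d-\frac{k+\eta}2\geq\frac{5-k}2.\]
By the definition of $\Upsilon$~\cite{OSS}, some generator of $\HFK(K)$ has $M-A=\upsilon(K)$. By (F2), some generator of $\HFL(\ab(\gamma_{d,r}))$ has $M-A_1=\upsilon(K)-\frac32$. Since $A_2\leq\frac32$, this generator has $\delta\leq\frac52-\upsilon(K)\leq\frac k2$. This contradicts Lemma~\ref{lem:delta}.

So $L$ is $L_m$ or its mirror. By Lemma~\ref{lem:delta} and (F1), the $\delta$-grading distinguishes these links when $m\neq-4$. When $m=-4$ both are thin with $\delta=0$, and they have the same rank in every Alexander multi-grading. Their link Floer homologies are therefore isomorphic. They are not isotopic, even as unoriented links, since the products of their three linking numbers are $-4$ and $4$.
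\end{proof}

\subsection{Thin links}\label{sub:thin}

\begin{theorem}\label{thm:HFK}
Knot Floer homology detects $T(2,2n)$ for every $n\geq1$.
\end{theorem}

We deduce this from a rank bound.

\begin{proposition}\label{prop:thin}
Let $L=K_1\cup K_2$ have linking number $\ell\neq0$, and suppose that $\HFL(L)$ is thin. Then $\rank\HFL(L)\geq4|\ell|$. If equality holds then $L$ is $T(2,\pm2\ell)$ as an unoriented link.
\end{proposition}

\begin{proof}
By (F1) we may assume that $\ell>0$. There is an integer $d$ such that $M=A_1+A_2-d$ on $\HFL(L)$. Regard the rank of $\HFL(L)$ as a function $R$ on the lattice $(\Z+\ell/2)^2$. A \emph{box} is the indicator function of the four corners of a unit square in this lattice.

\emph{Step 1: a chain of boxes.} Since $\HFL(L)$ is thin, the differential in (F2) is a sum $\partial_1+\partial_2$, where $\partial_i$ lowers $A_i$ by one and preserves the other Alexander grading. Such a complex is a direct sum of squares and zigzags~\cite[Section 12]{OSa}. A zigzag with an odd number of generators has homology of rank one, and all other summands are acyclic. By (F2) there are exactly two odd zigzags $Z_0$ and $Z_{-1}$, with homology in Maslov gradings $0$ and $-1$. Also by (F2), each of the two homology classes first appears in the $A_1$-filtration at level $a=\tau(K_1)+\ell/2$, and in the $A_2$-filtration at level $b=\tau(K_2)+\ell/2$.

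An odd zigzag has $r+1$ generators at consecutive points of a line $A_1+A_2=h$, and these carry its homology. Its other $r$ generators lie between them on an adjacent line. If that line is $A_1+A_2=h-1$, then the homology is generated by the sum of the $r+1$ generators. In this case their $A_1$ gradings run from $h-b$ to $a$. If that line is $A_1+A_2=h+1$, then any one of them generates the homology, and their $A_1$ gradings run from $a$ to $h-b$.

Apply this to $Z_0$ with $h=d$ and to $Z_{-1}$ with $h=d-1$. Put $c=a+b-d$. We find that the rank function of $Z_0\oplus Z_{-1}$ is a sum of
\begin{itemize}
\item $c+1$ consecutive boxes with centres on $A_1+A_2=d-1$, if $c\geq0$;
\item $-c$ consecutive boxes with centres on $A_1+A_2=d$, if $c<0$.
\end{itemize}

\emph{Step 2: a second chain.} By (F1), reversing $K_2$ negates $A_2$ and replaces $(\ell,d,c)$ by $(-\ell,d-\ell,c-\ell)$. If $c<0$ or $c\geq\ell$, then Step 1 gives more than $\ell$ boxes for one of the two orientations, and the rank exceeds $4\ell$. So assume that $0\leq c<\ell$. Then $R\geq\max\{P,Q\}$, where
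\begin{itemize}
\item $P$ is a sum of $c+1$ consecutive boxes with centres on $A_1+A_2=d-1$;
\item $Q$ is a sum of $\ell-c$ consecutive boxes with centres on $A_1-A_2=d-\ell$.
\end{itemize}
The two lines meet at $(d-\frac{\ell+1}2,\frac{\ell-1}2)$, which is the centre of a box $O$. The supports of $P$ and $Q$ can meet only at the corners of $O$. Each of $P$ and $Q$ is at most one away from its own line, so $\min\{P,Q\}\leq O$. Therefore
\[\rank\HFL(L)\geq4(c+1)+4(\ell-c)-4=4\ell.\]

\emph{Step 3: equality.} If equality holds then $O$ belongs to both chains, and $R=P+Q-O$ is a sum of $\ell$ distinct boxes. Boxes are linearly independent, so by (F1) the set of their centres is symmetric about the origin. If both chains contained at least two boxes, both lines would therefore pass through the origin. This would give $\ell=d=1$, whereas there would be at least three boxes. So $R$ is a single chain of $\ell$ boxes, centred at the origin.

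After reversing $K_2$ if necessary, the largest value of $A_1+A_2$ is then $1$, and the support lies in $|A_1|\leq\ell/2$. By (F3), $L$ bounds a Seifert surface of Euler characteristic zero. This surface is connected because $\ell\neq0$, so it is an annulus. By (F2), $K_1$ has genus zero. So $L$ is the boundary of an unknotted annulus with $\pm\ell$ full twists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HFK}]
Suppose that $\HFK(L)\cong\HFK(T(2,2n))$. This group is thin of rank $4n$. Its Maslov gradings lie in $\Z+\frac12$, and the largest is $\frac12$. So $|L|$ is even. By (F2), $\HFK(L)$ is non-zero in Maslov grading $(|L|-1)/2$, and hence $|L|=2$. The linking number is $n$ by (F3). By Proposition~\ref{prop:thin}, $L$ is either $T(2,2n)$, or $T(2,-2n)$ with one component reversed. These links agree if $n=1$. Otherwise their largest Alexander gradings, $n$ and $1$, differ.
\end{proof}

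\section{Khovanov Homology}\label{sec:Kh}

In this section we transfer Proposition~\ref{prop:thin} to Khovanov homology.

\begin{theorem}\label{thm:Kh}
Khovanov homology detects $T(2,2n)$ for every $n\geq1$.
\end{theorem}

\subsection{A review}
Write $i$ and $j$ for the homological and quantum gradings. Over $\Z/2$, $\Kh(L)$ is the sum of two copies of the reduced homology $\Khr(L)$, with $j$ shifted by $\pm1$~\cite[Corollary 3.2.C]{Shu}. We call $\Khr(L)$ \emph{thin} if $j-2i$ is constant on it.

Let $L=K_1\cup K_2$. Let $C(L)$ be the link Floer complex over $(\Z/2)[v]$ in which discs avoid the two basepoints of $K_1$, and are weighted by $v^{n_z+n_w}$, where $z$ and $w$ are the basepoints of $K_2$. Both $v$ and the differential lower the grading $M-A$ by one. The homology of $C(L)$ is Nahm's reduced unoriented link Floer homology. Nahm constructs a spectral sequence over $\Z/2$ from the reduced Khovanov homology of the mirror of $L$ to $H_*(C(L))$, which respects the relative $\delta$-gradings~\cite[Theorem 1.2]{Nah}. It is a counterpart of Dowlin's rational spectral sequence~\cite{Dow}.

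\subsection{Detection results}

\begin{proposition}\label{prop:khthin}
Let $L$ be a two-component link with linking number $\ell\neq0$. If $\Khr(L)$ is thin and has rank at most $2|\ell|$, then $L$ is $T(2,\pm2\ell)$ as an unoriented link.
\end{proposition}

\begin{proof}
By Nahm's theorem, $H_*(C(L))$ lies in a single grading and has rank at most $2|\ell|$. The homology of $C(L)/vC(L)$ is $\HFL(L)$. So for each value $g$ of $M-A$ there is an exact sequence
\[H_g(C(L))\longrightarrow\HFL_g(L)\longrightarrow H_g(C(L))\xrightarrow{\ v\ }H_{g-1}(C(L)).\]
Hence $\HFL(L)$ is thin of rank at most $4|\ell|$, and Proposition~\ref{prop:thin} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kh}]
Suppose that $\Kh(L)\cong\Kh(T(2,2n))$. The value and the derivative of the Jones polynomial at $1$ show that $L$ has two components and linking number $n$. The group $\Khr(L)$ has rank $2n$ and is supported in $j-2i=2n-1$. By Proposition~\ref{prop:khthin}, $L$ is either $T(2,2n)$, or $T(2,-2n)$ with one component reversed. The reduced homology of the latter is supported in $j-2i=1$. So it can occur only for $n=1$, when the two links agree.
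\end{proof}

\section{Annular Khovanov Homology}\label{sec:AKh}

Section~\ref{sub:fox} relates the next-to-top annular grading to the Fox Jacobian of a braid. Section~\ref{sub:gap} uses this to prove Theorem~\ref{thm:gap}. Sections~\ref{sub:akh3} and~\ref{sub:clasp} treat closures of $3$-braids and clasp-closures.

\subsection{A review}
The group $\AKh(L)=\AKh(L;\C)$ has a homological grading $i$, a quantum grading $j$ and an annular grading. Mirroring negates all three. There is a spectral sequence from $\AKh(L)$ to $\Kh(L;\C)$ which is compatible with $i$ and $j$. For an $n$-braid $\beta$, let $H(\beta)$ be the part of $\AKh(b(\beta))$ in annular grading $n-2$.

\begin{itemize}
\item[(A1)] $\AKh(L)$ is a representation of $\mathfrak{sl}_2(\C)$ whose weights are the annular gradings~\cite{GLW}. We write $V_r$ for the irreducible representation of dimension $r+1$, and $V_r^i\{a\}$ for a copy in homological grading $i$ whose quantum gradings are centred at $a$. For an $n$-braid $\beta$ there is one summand $V_n^0\{e(\beta)\}$, and all other summands are smaller. Hence $V_{n-2}$ has multiplicity $\dim H(\beta)-1$. For $n\geq2$ we have $\AKh(b(\beta_n))\cong V_n\oplus V_{n-2}$.
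\item[(A2)] If $\AKh(L)$ has rank one in its largest annular grading $n$, then $L$ is a closed $n$-braid. This follows from~\cite{Xie,XZ}; see also~\cite{GN}.
\item[(A3)] If $L$ is the union of disjoint sublinks $L'$ and $L''$, then in each annular grading the rank of $\AKh(L)$ is at least that of $\AKh(L')\otimes\AKh(L'')$. This comes from Martin's annular version of the Batson--Seed spectral sequence~\cite[Section 3]{Mar23}.
\item[(A4)] A braid is \emph{$\sigma$-negative} if it has a word in which the generator of lowest index occurs only with negative exponents. By Dehornoy's theorem, every non-trivial braid or its mirror is $\sigma$-negative. If $\beta$ is a $\sigma$-negative $n$-braid, then $\AKh(b(\beta))$ contains $V_{n-2}^{-1}\{e(\beta)-2\}$, and $\AKh(c(\beta))$ contains $V_n^{\oplus2}\oplus V_{n-2}^{\oplus2}$~\cite[Lemma 3.2]{Bin}.
\item[(A5)] Let $\cA$ be the Khovanov--Seidel algebra with vertex idempotents $e_0,\dots,e_{n-1}$. The complexes of bimodules $\cA e_i\otimes_\C e_i\cA\to\cA$, for $1\leq i\leq n-1$, are invertible and satisfy the braid relations~\cite{KS}. Up to mirroring, $H(\beta)$ is the Hochschild homology of $\cA$ with coefficients in the complex assigned to $\beta$. This is due to Auroux--Grigsby--Wehrli over $\Z/2$~\cite{AGW}, and to Beliakova--Putyra--Wehrli in general~\cite{BPW}. The latter use the Chen--Khovanov algebra $A^{1,n-1}$, which is $\cA$~\cite{CK}. The graded Euler characteristic of $H(\beta)$ is $q^{e(\beta)+n-2}$ times the trace of the unreduced Burau matrix of $\beta$ at $t=q^2$.
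\end{itemize}

\subsection{From Hochschild homology to Fox calculus}\label{sub:fox}
Let $G$ be the free group on $x_1,\dots,x_n$. We also use the basis $y_j=x_{j+1}\cdots x_n$, for $0\leq j\leq n-1$, and we put $y_n=1$. The Artin automorphism $\psi_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the other $x_j$. Define $\psi_\beta$ by $\psi_{\sigma_i}=\psi_i$ and $\psi_{\beta\beta'}=\psi_{\beta'}\psi_\beta$.

A \emph{Reidemeister class} is an equivalence class in $G$ for the relation $g\sim\psi_\beta(h)gh^{-1}$. Each class $\kappa$ has a well-defined exponent sum $e(\kappa)$ in the $x_j$. Define integers $\lambda_\kappa$ by taking the trace of the Fox Jacobian and passing to classes:
\[\sum_\kappa\lambda_\kappa\,\kappa=\sum_j\left[\frac{\partial\psi_\beta(y_j)}{\partial y_j}\right].\]
Then $\sum\lambda_\kappa t^{e(\kappa)}$ is the trace of the unreduced Burau matrix.

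\begin{proposition}\label{prop:fox}
Let $\beta$ be an $n$-braid whose closure is a knot, where $n\geq2$. There is a homologically graded vector space $F=\bigoplus_\kappa F_\kappa$ with an endomorphism $u$ such that:
\begin{enumerate}
\item $F_\kappa$ has Euler characteristic $\lambda_\kappa$.
\item $u$ preserves the homological grading, raises $e(\kappa)$ by one, and satisfies $u^2=0$.
\item $\dim F/uF\leq\dim H(\beta)$.
\end{enumerate}
In particular, $\sum|\lambda_\kappa|\leq2\dim H(\beta)$.
\end{proposition}

The proof lifts the Khovanov--Seidel complexes to a larger algebra which is graded by $G$. This algebra is a truncation of one of Ozsv\'ath--Szab\'o's bordered algebras. That $\cA$ is a quotient of it was observed by Manion~\cite{Man}.

Take the quiver with vertices $0,\dots,n-1$, arrows $a_j=e_{j-1}a_je_j$ and $\bar a_j=e_j\bar a_je_{j-1}$ for $1\leq j\leq n-1$, and a loop $a_n$ at the vertex $n-1$. Let $\cB$ be its path algebra over $\C$, modulo all products of two arrows with different indices. Put
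\[u_j=a_j\bar a_j+\bar a_ja_j\quad(j<n),\qquad u_n=a_n,\qquad u=u_1+\dots+u_n.\]
These elements are central, and $u_ju_l=0$ for $j\neq l$. The algebra $\cB$ is free over $\C[u]$. A basis consists of the idempotents and the elements $a_j$, $\bar a_j$, $\bar a_ja_j$ with $j<n$. In $\cB/u\cB$ the loop can be eliminated, and we obtain the relations $a_1\bar a_1=0$ and $\bar a_ja_j=-a_{j+1}\bar a_{j+1}$. After rescaling $a_j$ by $(-1)^j$, this is the presentation of $\cA$ in~\cite{KS}. So $\cA=\cB/u\cB$.

For $1\leq i\leq n-1$, let $M_i$ be the complex of bimodules
\[\cB e_i\otimes_{\C[u]}e_i\cB\longrightarrow\cB\]
given by multiplication, with $\cB$ in degree zero. Its terms are projective on each side. Let $M_i^\vee=\Hom_\cB(M_i,\cB)$ be its dual as a complex of left modules. The natural maps $M_i\otimes_\cB M_i^\vee\to\cB$ and $\cB\to M_i^\vee\otimes_\cB M_i$ are quasi-isomorphisms modulo $u$, by (A5). They are maps of finite free complexes over $\C[u]$, graded by path length with $a_n$ of length two. By Nakayama's lemma they are quasi-isomorphisms. Thus $M_i$ is invertible.

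Choose a word for $\beta$, and let $M_\beta$ be the corresponding tensor product of the complexes $M_i$ and $M_i^\vee$. It is a finite free complex over $\C[u]$, and $M_\beta/uM_\beta$ is quasi-isomorphic to the Khovanov--Seidel complex of $\beta$.

Grade $\cB$ by $G$, setting $|a_j|=x_j$ and $|\bar a_j|=1$. Then $|u_j|=x_j$. For an automorphism $\psi$ of $G$, a \emph{$\psi$-grading} on a complex of bimodules $Y$ is a decomposition $Y=\bigoplus_{g\in G}Y_g$, preserved by the differential, such that
\[b\,Y_g\,b'\subset Y_{\psi(|b|)\,g\,|b'|}\]
for homogeneous $b,b'\in\cB$. Let $\cB_+$ be the ideal generated by the arrows, and let $\cB_0=\cB/\cB_+$. If $Y$ is perfect as a complex of left modules, let $J(Y)_{jl}\in\Z[G]$ be the $G$-graded Euler characteristic of $e_j\Tor^\cB_*(\cB_0,Y)e_l$. This counts the copies of $\cB e_j$ in a projective model of $Ye_l$, with signs and with the degrees of their generators.

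\begin{lemma}\label{lem:graded}
In the derived category of $\cB$-bimodules:
\begin{enumerate}
\item $M_\beta$ is isomorphic to a $\psi_\beta$-graded complex $Y_\beta$ with
\[J(Y_\beta)_{jl}=(-1)^{j+l}\,\partial\psi_\beta(y_j)/\partial y_l.\]
\item Right multiplication by $u_j$ on $M_\beta$ equals left multiplication by $u_{\pi(j)}$, where $\pi$ is the permutation of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\beta=\sigma_i$. In $\cB e_i\otimes_{\C[u]}e_i\cB$ put
\[\xi_-=e_i\otimes\bar a_i,\qquad\xi_+=e_i\otimes a_{i+1},\]
\[\omega=u_ie_i\otimes e_i-e_i\otimes e_iu_i=e_i\otimes e_iu_{i+1}-u_{i+1}e_i\otimes e_i.\]
If $i=n-1$ we omit $\xi_+$, along with all formulas which involve it or the vertex $i+1$. As a complex of left modules, $M_i$ is the direct sum of the contractible complex $\cB(e_i\otimes e_i)\to\cB e_i$ and $T=\bigoplus T_j$, where
\[T_{i-1}=(\cB\xi_-\to\cB e_{i-1}),\qquad T_i=(\cB\omega\to0),\qquad T_{i+1}=(\cB\xi_+\to\cB e_{i+1}),\]
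and $T_j=\cB e_j$ for all other $j$. Each of $\xi_\pm$ and $\omega$ generates a copy of $\cB e_i$. Right multiplication by an arrow, followed by projection to $T$, is a chain map of $T$. On these three generators its non-zero values are
\begin{equation}\label{eq:action}
\xi_-\cdot a_i=-\omega,\qquad\omega\cdot\bar a_i=-u_{i+1}\xi_-,\qquad\omega\cdot a_{i+1}=u_i\xi_+,\qquad\xi_+\cdot\bar a_{i+1}=\omega.
\end{equation}
If $i=n-1$, the third formula is replaced by $\omega\cdot a_n=u_i\omega$. On the generators $e_j$, arrows of index $i$ or $i+1$ act by zero, and the other arrows act as they do in $\cB$.

These formulas show that right multiplication by $u_i$ agrees with left multiplication by $u_{i+1}$ on every summand except $T_{i+1}$. On $T_{i+1}$ the first map is zero, and the second is null-homotopic via $e_{i+1}\mapsto\bar a_{i+1}\xi_+$. The left and right actions agree for $u$, and for $u_j$ with $j\neq i,i+1$. So (2) holds for morphisms of complexes of left modules. Since $M_i$ is invertible, each of its endomorphisms in the derived category of bimodules is right multiplication by a central element. That element is determined by the underlying morphism of complexes of left modules. This proves (2) for $\sigma_i$.

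Now grade $T$ by $G$. Give $\xi_-$ and the $e_j$ degree $1$, give $\omega$ and $\xi_+$ degree $x_i$, and require that $bT_g\subset T_{\psi_i(|b|)g}$. We have $\psi_i(x_{i+1})=x_i$ and $\psi_i(x_i)x_i=x_ix_{i+1}$. Hence the differential preserves degrees, and by~\eqref{eq:action} each arrow $b$ acts by a map which sends $T_g$ to $T_{g|b|}$.

This right action is associative only up to homotopy. We correct it by Keller's method~\cite{Kel}. Let $E$ be the differential graded algebra of left module endomorphisms of $T$, acting on the right. It is $G$-graded, where $E_h$ consists of the maps sending each $T_g$ to $T_{gh}$. Because $M_i$ is invertible, the cohomology of $E$ lies in degree zero, and right multiplication identifies it with $\cB$. We have just seen that this identification respects the $G$-gradings. So the truncation $E'=\tau_{\leq0}E$ has $G$-graded quasi-isomorphisms to both $E$ and $\cB$. Let
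\[Y=T\otimes^{\mathbf L}_{E'}\cB,\]
computed by the bar construction. This is a $\psi_i$-graded complex of bimodules. The natural map $T\to Y$ is a graded quasi-isomorphism of complexes of left modules. In the derived category of left modules it intertwines the right actions of $\cB$. Consequently $\RHom_\cB(M_i,Y)$ has cohomology only in degree zero, where it is the bimodule $\cB$. Therefore
\[Y\cong M_i\otimes^{\mathbf L}_\cB\RHom_\cB(M_i,Y)\cong M_i\]
as complexes of bimodules.

We read off $J(Y)$ from $T$. It is the identity matrix except in row $i$, whose entries in columns $i-1,i,i+1$ are $-1,-x_i,-x_i$. On the other hand, $\psi_i$ fixes $y_j$ for $j\neq i$, and $\psi_i(y_i)=y_{i-1}y_i^{-1}y_{i+1}$ has Fox derivatives $1,-x_i,x_i$. This proves (1) for $\sigma_i$.

Finally, suppose that $Y$ is $\psi$-graded and $Y'$ is $\psi'$-graded. Giving $Y_g\otimes Y'_{g'}$ the degree $\psi'(g)g'$ makes $Y\otimes^{\mathbf L}_\cB Y'$ a $\psi'\psi$-graded complex, and
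\[J(Y\otimes^{\mathbf L}_\cB Y')=\psi'(J(Y))\,J(Y').\]
This is the chain rule for Fox Jacobians. If $Y$ is invertible, its inverse $\RHom_\cB(Y,\cB)$ has a $\psi^{-1}$-grading for which evaluation preserves degrees. So (1) passes to products and inverses. The same is true of (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fox}]
Let $F=\HH_*(\cB,M_\beta)\cong\HH_*(\cB,Y_\beta)$. It is computed by the normalized Hochschild complex
\begin{equation}\label{eq:bar}
\bigoplus_{r\geq0}\ \bigoplus_je_j\big(\cB_+^{\otimes r}\otimes Y_\beta\big)e_j,
\end{equation}
with tensor products over $\cB_0$. For $y$ of degree $g$, give $b_1\otimes\dots\otimes b_r\otimes y$ the degree $\psi_\beta(|b_1|\cdots|b_r|)g$. Every term of the differential preserves this degree, except for the term which moves $b_1$ to the right of $y$. That term changes a degree $h$ into $\psi_\beta(|b_1|)^{-1}h|b_1|$. So the complex splits over Reidemeister classes, which defines $F_\kappa$.

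If we omit the exceptional term, then~\eqref{eq:bar} becomes the bar complex for $\bigoplus_je_j\Tor^\cB_*(\cB_0,Y_\beta)e_j$. Filter both complexes by $r$. The two $E^1$ pages have the same underlying graded vector space, obtained by replacing $Y_\beta$ with its homology. This space is finite-dimensional in each exponent sum. Indeed, the homology of $Y_\beta$ is finitely generated, and the arrows of exponent sum zero form no cycle. So the two homologies have the same Euler characteristic in each class. By Lemma~\ref{lem:graded}(1) it equals $\lambda_\kappa$, which proves (1).

The left and right actions of a central element agree on Hochschild homology. By Lemma~\ref{lem:graded}(2), $u_j$ and $u_{\pi(j)}$ therefore act in the same way on $F$. Since $\pi(j)\neq j$, we have $u_j^2=u_ju_{\pi(j)}=0$ on $F$. Hence $u^2=\sum u_j^2=0$ on $F$. The claims about gradings in (2) are immediate.

Let $\bar M=M_\beta/uM_\beta$. As $u$ is central and is not a zero divisor, $\cA\otimes^{\mathbf L}_\cB\cA$ has exactly two non-zero homology groups, and each is the bimodule $\cA$. Moreover
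\[\bar M\otimes^{\mathbf L}_{\cB\otimes\cB^{\mathrm{op}}}\cB\cong\bar M\otimes^{\mathbf L}_{\cA\otimes\cA^{\mathrm{op}}}(\cA\otimes^{\mathbf L}_\cB\cA).\]
By (A5) it follows that
\[\dim\HH_*(\cB,\bar M)\leq2\dim\HH_*(\cA,\bar M)=2\dim H(\beta).\]
The sequence $0\to M_\beta\xrightarrow{u}M_\beta\to\bar M\to0$ shows that the left side equals $\dim\ker u+\dim F/uF$. Since $u^2=0$, the space $F$ is finite-dimensional, and so these two terms are equal. This proves (3).
\end{proof}

\subsection{From fixed points to rank bounds}\label{sub:gap}

\begin{theorem}\label{thm:gap}
Let $n\geq3$, and let $\beta$ be an $n$-braid which is not conjugate to $\beta_n^{\pm1}$. Then:
\begin{enumerate}
\item $\AKh(b(\beta);\C)$ has rank at least $3$ in annular grading $n-2$.
\item $\rank\AKh(b(\beta);\C)\geq4n-4$.
\item $\rank\AKh(b(\beta);\C)\geq4n-2$ if $b(\beta)$ is a knot.
\end{enumerate}
The first two bounds are attained for every $n$.
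\end{theorem}

Let $S$ be a disc with $n$ holes. Represent $\beta$ by a homeomorphism $f$ of $S$ which fixes the outer boundary pointwise and induces $\psi_\beta$ on $\pi_1(S)=G$. The base point lies on the outer boundary. We use four results on fixed points.

\begin{itemize}
\item[(N1)] The fixed point classes of $f$ are labelled by Reidemeister classes, and the base point lies in the class $[1]$. The index of $[1]$ is $1-\lambda_{[1]}$, and the index of any other class $\kappa$ is $-\lambda_\kappa$~\cite{FH}. The label records the free homotopy class of the orbit of a fixed point in the mapping torus. In particular, up to sign, $e(\kappa)$ is the linking number of that orbit with $b(\beta)$; see~\cite{Jia}.
\item[(N2)] Let $g$ be an orientation-preserving homeomorphism of a compact oriented surface of negative Euler characteristic. The class of a fixed point $x$ has index at most $1-r$, where $r$ is the rank of the subgroup of $\pi_1$, based at $x$, which is fixed by $g$~\cite[Theorem 1.1]{JWZ}. In particular, a class which meets the boundary has index at most zero.
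\item[(N3)] Such a map $g$ is isotopic to a diffeomorphism whose number of fixed points is the number of classes of non-zero index~\cite{JG}. The theorem in~\cite{JG} is stated with the relative Nielsen number. This equals the ordinary one here, since $g$ has degree one on each invariant boundary circle.
\item[(N4)] Let $h$ be a homeomorphism of the closed annulus which is isotopic to the identity. Let $p/q$ be in lowest terms. An orbit of period $q$ and rotation number $p/q$ is \emph{topologically monotone} if it has the braid type of an orbit of a rigid rotation. Boyland proved that if $p/q$ lies in the rotation set, then $h$ has such a monotone orbit. He also proved that if $h$ has a $p/q$ orbit which is not monotone, then the rotation set contains the closed interval between the two Farey parents of $p/q$~\cite{Boy}. Since $0/1$ is a Farey parent of $\pm1/n$, a non-monotone orbit of period $n$ and rotation number $\pm1/n$ forces a fixed point.
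\end{itemize}

\begin{proposition}\label{prop:rigid}
Let $\beta$ be an $n$-braid whose closure is a knot, where $n\geq2$. If $\dim H(\beta)=2$ then $\beta$ is conjugate to $\beta_n^{\pm1}$.
\end{proposition}

\begin{proof}
After mirroring, we may assume that $\beta$ is $\sigma$-negative. By (A1) and (A4), $H(\beta)$ is spanned by one vector from $V_n^0\{e(\beta)\}$ and one from $V_{n-2}^{-1}\{e(\beta)-2\}$. By (A5), the Burau trace of $\beta$ is $1-t^{-1}$.

Consider the space $F$ of Proposition~\ref{prop:fox}, graded by homological degree and exponent sum. It is a sum of at most two cyclic graded modules over $\C[u]/(u^2)$, and its graded Euler characteristic is $1-t^{-1}$. At $t=-1$, a two-dimensional summand contributes $0$ and a one-dimensional summand contributes $\pm1$. So there are two summands, both one-dimensional. It follows that
\[\sum\lambda_\kappa\,\kappa=\kappa_0-\kappa_1,\qquad e(\kappa_0)=0,\quad e(\kappa_1)=-1.\]
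By (N1) and (N2) we have $\lambda_{[1]}\geq1$, so $\kappa_0=[1]$. Thus $\kappa_1$ is the only class of non-zero index, and its index is $1$.

By (N3), $f$ is isotopic to a diffeomorphism $g$ with a single fixed point $x$. By (N2), $x$ lies in the interior of $S$. By (N1), its orbit has linking number $\pm1$ with $b(\beta)$. Blow up $x$ to a boundary circle, on which $g$ acts by its derivative. We obtain a homeomorphism $g'$ of an annulus with $n$ holes. All fixed points of $g'$ lie on the new circle, whose orientation is preserved, so they form at most one class. Filling in the holes creates no fixed points, since the holes are permuted cyclically. So the index of this class is the Lefschetz number of a map of the annulus isotopic to the identity, which is zero.

By (N3) again, $g'$ is isotopic to a map without fixed points. Cone off the $n$ holes. The result is a homeomorphism of the annulus without fixed points. The cone points form an orbit of period $n$ which winds $\pm1$ times around the inner boundary. So for a suitable lift its rotation number is $\pm1/n$. By (N4) this orbit is topologically monotone.

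Collapsing the inner boundary, we see that $\beta$ is conjugate to $\beta_n^{\pm1}$ times a power of the full twist $\beta_n^n$. That is, $\beta$ is conjugate to $\beta_n^r$ for some $r\equiv\pm1\pmod n$. The Burau matrix of $\beta_n$ has eigenvalues $1$ and $t\zeta$, where $\zeta$ runs over the non-trivial $n$th roots of unity. So the Burau trace of $\beta_n^r$ is $1-t^r$, and $r=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose first that $b(\beta)$ is a knot. At $t=1$ the Burau matrix is the matrix of an $n$-cycle, which has trace zero. So $\dim H(\beta)$ is even by (A5). It is positive by (A1), and hence at least $4$ by Proposition~\ref{prop:rigid}. Therefore $\AKh(b(\beta))$ contains $V_n\oplus V_{n-2}^{\oplus3}$, which has dimension $4n-2$.

Otherwise $b(\beta)$ is the union of two closed braids $b(\beta')$ and $b(\beta'')$, with $n'$ and $n''=n-n'$ strands. By (A1) and (A4), $\AKh(b(\beta'))$ has rank at least $2n'$, and $\dim H(\beta')\geq\min\{n',2\}$. (For the trivial braid, use $\AKh\cong V_1^{\otimes n'}$.) The same holds for $\beta''$. By (A3),
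\[\dim H(\beta)\geq\dim H(\beta')+\dim H(\beta'')\geq3,\qquad\rank\AKh(b(\beta))\geq4n'n''\geq4n-4.\]

Finally, the closure of the $n$-braid $\sigma_1\cdots\sigma_{n-2}$ has homology $\AKh(b(\beta_{n-1}))\otimes V_1$. It attains the bounds in (1) and (2).
\end{proof}

\begin{corollary}\label{cor:min}
Let $L$ be an annular link, and suppose that the largest annular grading of $\AKh(L;\C)$ is $n\geq3$. Then $\rank\AKh(L;\C)\geq2n$, with equality if and only if $L$ is $b(\beta_n^{\pm1})$. In particular, annular Khovanov homology detects $b(\beta_n)$.
\end{corollary}

\begin{proof}
Suppose that the rank is at most $2n$. Then $V_n$ occurs exactly once, so $L$ is a closed $n$-braid by (A2). Since $2n<4n-4$, Theorem~\ref{thm:gap} shows that $L$ is $b(\beta_n^{\pm1})$. Both of these links have rank $2n$, and the quantum grading of $V_n$ distinguishes them.
\end{proof}

\subsection{Closures of $3$-braids}\label{sub:akh3}

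\begin{theorem}\label{thm:AKh}
Annular Khovanov homology detects $b(\sigma_1\sigma_2^m)$ for every integer $m$.
\end{theorem}

We must rule out the braids $\gamma_{d,r}$ of Lemma~\ref{lem:burau}. We compare them with the positive braid $\gamma_{d,-1}$, whose closure in $S^3$ is $T(3,3d+1)$.

\begin{lemma}\label{lem:stable}
Let $d\geq1$ and $r\geq0$. For $i<4d-r$ there is an isomorphism $\AKh^i(b(\gamma_{d,r}))\cong\AKh^i(b(\gamma_{d,-1}))$ which preserves the difference between the quantum grading and the exponent sum.
\end{lemma}

\begin{proof}
For $r\neq0$, resolve the last crossing of $\gamma_{d,r}$. The unoriented resolution is a diagram of the core of the annulus, since the turnback absorbs both the remaining crossings $\sigma_2^{-1}$ and the full twists. Orient this diagram. The crossing $\sigma_1$ and the remaining crossings $\sigma_2^{-1}$ are then positive. One strand of $\Delta^{2d}$ runs against the other two. So there are $4d$ negative crossings, and the homology of the unnormalized cube of resolutions lies in degree $4d$.

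For $r\geq1$, the oriented resolution includes the complex of $\gamma_{d,r-1}$ in that of $\gamma_{d,r}$. The quotient has homology only in homological grading $4d-r$. For $r=-1$, it gives a surjection from the complex of $\gamma_{d,-1}$ to that of $\gamma_{d,0}$. The kernel has homology only in grading $4d+1$. All of these maps preserve $i$ and $j-e$. The long exact sequences give the lemma, by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AKh}]
After mirroring, suppose that $\AKh(L)\cong\AKh(b(\alpha))$, with $\alpha$ as in~\eqref{eq:alpha}. By (A2), $L$ is the closure of a $3$-braid $\gamma$, possibly with a sublink reversed. As in~\cite{Sau}, this reversal shifts $(i,j)$ by $(-2\lambda,-6\lambda)$, where $\lambda$ is the linking number of the sublink with its complement. The summand $V_3$ lies in $i=0$, so $\lambda=0$. Thus $\AKh(b(\gamma))\cong\AKh(b(\alpha))$. By (A1) and (A5), $\gamma$ and $\alpha$ have the same exponent sum $e$ and the same Burau trace. It remains to exclude the two cases of Lemma~\ref{lem:burau}.

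In case (a) we have $4d-r=d+2>4$. By Turner's computation~\cite{Tur}, $\Kh(T(3,3d+1);\C)$ is non-zero in bigrading $(4,6d+5)$. Hence so is $\AKh(b(\gamma_{d,-1}))$. Since $e(\gamma_{d,-1})=6d+2$, Lemma~\ref{lem:stable} shows that $\AKh(b(\gamma))$ is non-zero in bigrading $(4,e+3)$. But by~\cite[Lemma 3.12]{Bin}, the part of $\AKh(b(\alpha))$ with $i=4$ is $V_1^4\{k+7\}$. Its quantum gradings are $e+5$ and $e+7$, a contradiction.

In case (b) we have $4d-r=d-1>-1$. A positive braid has no homology in negative homological gradings, so $\AKh^{-1}(b(\gamma))=0$ by Lemma~\ref{lem:stable}. But $\alpha$ is $\sigma$-negative, so $\AKh^{-1}(b(\alpha))\neq0$ by (A4). This is again a contradiction.
\end{proof}

\subsection{Clasp-closures}\label{sub:clasp}

\begin{theorem}\label{thm:clasp}
Let $\beta$ be an $n$-braid with $n\geq3$. If $c(\beta)$ is a knot with winding number $\pm w$, where $w\geq0$, then
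\[\rank\AKh(c(\beta);\C)\geq4n+2\max\{w,1\}.\]
For every $n$ this is sharp when $w=n-2$. If $c(\beta)$ is not a knot then the rank is at least $8n-8$.
\end{theorem}

\begin{proof}
Suppose that $c(\beta)$ is a knot. Then $\beta$ moves the first strand, so every word for $\beta$ involves $\sigma_1$. The mirror of $c(\beta)$ is the clasp-closure of the mirror of $\beta$ multiplied by $\sigma_{n-1}^{\pm1}$. Since $n-1>1$, we may therefore assume that $\beta$ is $\sigma$-negative. By (A4), $\AKh(c(\beta))$ contains $V_n^{\oplus2}\oplus V_{n-2}^{\oplus2}$, which has dimension $4n$.

Consider the virtual representation $\sum(-1)^i\AKh^i(c(\beta))$. Its character is the annular Jones polynomial at $q=1$. By the skein relation, this is unchanged by crossing changes. The knot $c(\beta)$ is homotopic, up to reversal, to $b(\beta_w)$ if $w\geq1$, and to a trivial circle if $w=0$. So the virtual representation is $V_w-V_{w-2}$ if $w\geq1$, where $V_{-1}=0$. It is $2V_0$ if $w=0$.

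The two strands entering the clasp have opposite orientations, so $w\leq n-2$. If $w<n-2$, we obtain further summands $V_w\oplus V_{w-2}$ or $V_0^{\oplus2}$. If $w=n-2$, then $V_{n-2}$ has odd multiplicity, so it occurs a third time, and $V_{n-4}$ occurs as well. In each case the additional summands have total dimension $2\max\{w,1\}$.

For sharpness take $\beta=\sigma_1^{-1}\cdots\sigma_{n-2}^{-1}$, for which $c(\beta)$ is a knot with $w=n-2$. With the sign convention of~\cite{Bin}, the two resolutions of a crossing in the clasp are $b(\beta\sigma_{n-1}^{-1})$ and $b(\beta)$. Their homologies have ranks $2n$ and $4n-4$. By the skein exact triangle, $\rank\AKh(c(\beta))\leq6n-4=4n+2w$.

Finally, suppose that $c(\beta)$ is not a knot. The angular coordinate has equally many maxima and minima on each component, so both arcs of the clasp lie on the same component. This component is the clasp-closure of an $n'$-braid, where $2\leq n'<n$. The remaining components form a closed $(n-n')$-braid. By (A3) and~\cite[Theorem 3.1]{Bin}, the rank is at least $4n'\cdot2(n-n')\geq8n-8$.
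\end{proof}

\end{document}
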